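\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{cite}

\newcommand{\M}{\mathcal M(Erg^\perp)}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\sloppy
\title{Multipliers of the class of group actions disjoint from all ergodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berk, G\'orska and de la Rue proved that, for $\mathbb Z$-actions, the class $Erg^\perp$ of systems disjoint from all ergodic systems has no multipliers besides the identities. We describe the multipliers of $Erg^\perp$ for every locally compact second countable group, and extend their theorem to all groups with a non-trivial finite quotient. For non-trivial countable amenable groups we prove that this hypothesis is also necessary. In particular, the theorem fails for $\mathbb Q$-actions, and we show that it fails for flows too. On the way, we construct free actions with minimal self-joinings of all orders for every countably infinite amenable group.
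\end{abstract}

\section{Introduction}

Two measure-preserving systems are disjoint, in the sense of Furstenberg \cite{Fu}, if the product measure is their only joining. For a class $\mathcal A$ of systems, let $\mathcal A^\perp$ be the class of systems disjoint from all members of $\mathcal A$. A joining of two members of $\mathcal A^\perp$ may leave $\mathcal A^\perp$. One therefore considers the class $\mathcal M(\mathcal A^\perp)$ of \emph{multipliers}, the systems all of whose joinings with members of $\mathcal A^\perp$ stay in $\mathcal A^\perp$. For the class of weakly mixing automorphisms, multipliers were studied in \cite{Gl-We89}, \cite{Gl1} and \cite{Le-Pa}. Other notions of mixing, for actions of countable abelian groups, are treated in \cite{Fa-Mo-Ze}.

Let $Erg$ be the class of ergodic systems and $ID$ the class of identities, that is, of trivial actions. The following is known about $Erg^\perp$.
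\begin{enumerate}[(i)]
\item G\'orska, Lema\'nczyk and de la Rue \cite{Go-Le-Ru} proved that an automorphism lies in $Erg^\perp$ if and only if two independently chosen ergodic components of it are almost surely disjoint.
\item Berk, G\'orska and de la Rue \cite{Be-Go-Ru} proved that $\M=ID$ for automorphisms, as Lema\'nczyk had conjectured. They also showed that $Erg^\perp$ is closed under Cartesian products.
\item Glasner and Weiss \cite{Gl-We} extended (i) and the result on products to all countable groups. They proved that $Erg^\perp\neq ID$ for countably infinite amenable groups, and asked whether this holds for every countably infinite group.
\end{enumerate}
In view of (iii), one could expect the equality $\M=ID$ to be independent of the acting group as well. Our main result shows that it is not, and identifies the property of $\mathbb Z$ which is responsible for it. Quotients of groups are always taken by closed normal subgroups.

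\begin{theorem}\label{t:main}
Let $G$ be a locally compact second countable group, and consider the classes $Erg$ and $ID$ of $G$-actions.
\begin{enumerate}[(a)]
\item If $G$ has a non-trivial finite quotient, then $\M=ID$.
\item If $G$ is countably infinite and amenable, and has no non-trivial finite quotient, then $\M$ contains a free action.
\end{enumerate}
Hence, for a non-trivial countable amenable group $G$, we have $\M=ID$ if and only if $G$ has a proper subgroup of finite index.
\end{theorem}

The case $G=\mathbb Z$ of (a) is the main theorem of \cite{Be-Go-Ru}, and we do not use that theorem in the proof. Part (a) also applies to $\mathbb Z^d$, to free groups and to $SL_n(\mathbb Z)$ for $n\ge2$. Part (b) applies to $\mathbb Q$, to $\mathbb Q/\mathbb Z$ and to all countably infinite simple amenable groups.

Both parts rest on a description of $\M$ which is valid for every $G$ (Theorem~\ref{t:char} in Section~\ref{s:char}). Part (a) is deduced from it in Section~\ref{s:finite}. For part (b) we need the following result, proved in Section~\ref{s:msj}.

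\begin{theorem}\label{t:msj}
Let $G$ be a countably infinite amenable group. There are a standard probability space $(\Omega,P)$ and a measurable family $(X_\omega)_{\omega\in\Omega}$ of free $G$-systems such that:
\begin{enumerate}[(a)]
\item almost every $X_\omega$ has minimal self-joinings of all orders;
\item for every $G$-system $R$, almost every $X_\omega$ is disjoint from $R$.
\end{enumerate}
\end{theorem}

Random constructions of this kind go back to Ornstein \cite{Or} and to Rudolph \cite{Ru}, who obtained the first automorphism with minimal self-joinings. They have been carried out for some other groups, for instance by Danilenko \cite{Da} for direct sums of finite groups. We are not aware of an earlier construction covering all amenable groups.

In Section~\ref{s:nonid} we prove Theorem~\ref{t:main}(b) and show that $\M\neq ID$ for flows. We also extend the final equivalence of Theorem~\ref{t:main} to all countable groups with a non-trivial amenable quotient, and to all finitely generated acylindrically hyperbolic groups. We do not know whether it holds for every non-trivial countable group; see Section~\ref{s:remark}.

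\section{Preliminaries}

\subsection{Measure-preserving actions and ergodic decomposition}

Unless stated otherwise, $G$ is a locally compact second countable group. A \emph{system} $X=(X,\mu)$ is a Borel action of $G$ on a standard Borel space, together with an invariant probability measure. We may assume that $X$ is a compact metric space and that the action is continuous, and we identify invariant sub-$\sigma$-algebras with factor systems (see \cite{Zi}). We write $L^2_0(X)$ for the functions of mean zero and $Inv(X)$ for the $\sigma$-algebra of invariant sets. The ergodic decomposition is written
\[
\mu=\int_{\overline X}\mu_{\bar x}\,dP(\bar x),
\]
where $x\mapsto\bar x$ is the factor map associated with $Inv(X)$.

If $X$ is a factor of $W$ and $f\in L^2(X)$, then
\begin{equation}\label{e:inv}
\E[f\mid Inv(W)]=\E[f\mid Inv(X)],
\end{equation}
because both sides are the unique invariant vector in the closed convex hull of the orbit of $f$.

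\subsection{Joinings}

A \emph{joining} of finitely or countably many systems is a measure on their product which is invariant under the diagonal action and has the given marginals. We often regard the coordinates as random variables. A Cartesian product carries the product measure unless another one is named, and $X\perp R$ means that $X$ and $R$ are disjoint. Disjointness passes to factors, since joinings of factors have relatively independent extensions. A joining of $X$ and $W$ defines the equivariant \emph{Markov operator}
\[
\Phi:L^2(X)\to L^2(W),\qquad \Phi f=\E[f(x)\mid w].
\]
The joining is the product measure exactly when $\Phi$ vanishes on $L^2_0(X)$. A self-joining $(x,x')$ of $X$ is \emph{over $Inv(X)$} if $\bar x=\bar x'$ almost surely.

By \eqref{e:inv}, identities are disjoint from ergodic systems. This has the following consequence.

\begin{lemma}\label{l:fibre}
Let $\mu=\int\mu_t\,dP(t)$ be the disintegration of a system $X$ over a factor which is an identity. If $R$ is ergodic and $(X,\mu_t)\perp R$ for almost every $t$, then $X\perp R$.
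\end{lemma}

\begin{proof}
In any joining $(x,r)$, the variable $r$ is independent of $t$. Given $t$, we therefore have a joining of $(X,\mu_t)$ and $R$, which is the product measure. Now integrate over $t$.
\end{proof}

We say that $X$ has \emph{minimal self-joinings} of all orders (MSJ) if every orbit is a null set and, for each $k\ge2$, the only $k$-fold self-joining whose coordinates lie almost surely on pairwise distinct orbits is $\mu^{\otimes k}$. For weakly mixing automorphisms and flows this is the usual notion of \cite{Ru} and \cite{Ju-Ru}.

A system with MSJ is ergodic, as one sees from the relatively independent self-joining over an invariant partition $\{A,A^c\}$. Almost all ergodic components of $\mu\otimes\mu$ are then self-joinings with coordinates on distinct orbits. Hence $\mu\otimes\mu$ is ergodic, that is, $X$ is weakly mixing. Note also that a self-joining of $X$ with pairwise independent coordinates is the product measure.

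\subsection{Multipliers and characteristic classes}

A class is \emph{characteristic} if it is closed under factors and countable joinings. The smallest such class containing $X$ is denoted by $\mathcal F(X)$. It consists of the factors of countable self-joinings of $X$. For $G=\mathbb Z$, the next lemma is in \cite{Be-Go-Ru}.

\begin{lemma}\label{l:basic}
The class $\M$ is characteristic, and $ID\subset\M\subset Erg^\perp$.
\end{lemma}

\begin{proof}
Joining with the one-point system gives $\M\subset Erg^\perp$. Let $(Y,\nu)\in Erg^\perp$. By induction, any joining of $Y$ with finitely many multipliers lies in $Erg^\perp$. Since independence is tested on finitely many coordinates, the same holds for countably many. A joining of $Y$ with a factor of a multiplier $X$ is a factor of a joining of $Y$ with $X$. Thus $\M$ is characteristic.

Let now $\la$ be a joining of $Y$, an ergodic system $(R,\rho)$ and an identity $I$. For a Borel set $B\subset I$, the measure $\la_B=\la(\,\cdot\times B)$ on $Y\times R$ is invariant. By ergodicity, its marginal on $R$ is a multiple of $\rho$. Let $\nu_B\le\nu$ be its marginal on $Y$. Then $\la_B+(\nu-\nu_B)\otimes\rho$ is a joining of $Y$ and $R$, so it equals $\nu\otimes\rho$. Hence $\la_B=\nu_B\otimes\rho$ for all $B$, which shows that $I$ is a multiplier.
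\end{proof}

\begin{corollary}\label{c:inv}
If $Y\in Erg^\perp$ and $R$ is ergodic, then every bounded invariant function $u$ on $Y\times R$ depends only on $y$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:basic}, the pair $(y,u)$ is independent of $r$. Hence $u=\E[u\mid y,r]=\E[u\mid y]$.
\end{proof}

\subsection{Compactifications and compact symmetries}\label{ss:compact}

A compact metrizable group $K$ is a \emph{compactification} of $G$ if there is a continuous homomorphism $\theta:G\to K$ with dense image. We denote by $K_\theta$ the ergodic system given by $gk=\theta(g)k$ and the Haar measure $m_K$. A disconnected compact group has a proper open normal subgroup. So, if $G$ has no non-trivial finite quotient, all its compactifications are connected.

We use the classical facts about the \emph{Kronecker factor} $\mathcal K$ of an ergodic system $R$ (see \cite{Ma}, \cite{Gl2}). The space $L^2(\mathcal K)$ is the closed span of the finite-dimensional invariant subspaces of $L^2(R)$, and $\mathcal K$ is a factor of some $K_\theta$. If $\E[h\mid\mathcal K]=0$, then $h\otimes\bar h$ is orthogonal to the invariant functions of $R\times R$. The system $R$ is weakly mixing if and only if $\mathcal K$ is trivial, and then all its Cartesian powers are ergodic.

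A \emph{compact symmetry} of a system $(W,\nu)$ is a Borel action on $W$ of a compactification $K$ of $G$, which commutes with $G$ and preserves almost every ergodic component of $\nu$. The last requirement is equivalent to saying that $K$ preserves $\nu$ and fixes every element of $L^2(Inv(W))$. To see this, apply the uniqueness of disintegration to a countable dense subset of $K$. A compact symmetry is \emph{trivial} if $K$ acts trivially on $L^2(W)$.

\section{A description of the multipliers of $Erg^\perp$}\label{s:char}

In this section we prove the following result.

\begin{theorem}\label{t:char}
For a system $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X\in\M$.
\item $\mathcal F(X)\subset Erg^\perp$, and no member of $\mathcal F(X)$ has a non-trivial compact symmetry.
\item Both of the following hold:
\begin{enumerate}
\item[(A)] every $2$-fold self-joining of $X$ over $Inv(X)$ belongs to $Erg^\perp$;
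\item[(B)] if $K$ is a compact symmetry of a system $W$, then every joining of $X$ and $W$ is invariant under $Id\times k$ for all $k\in K$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We begin by twisting an action with a compact symmetry. This is a common generalization of two devices from \cite[Section~4]{Be-Go-Ru}: adding a constant to a family of rotations, and composing a Cartesian square with the flip.

\begin{lemma}\label{l:twist}
Let $K$ be a compact symmetry of $(Z,\zeta)\in Erg^\perp$, and let $\theta:G\to K$ be a continuous homomorphism with dense image. Let $Z^\theta$ be the space $(Z,\zeta)$ with the action $g*z=\theta(g)gz$. Then $Z^\theta\in Erg^\perp$. If the symmetry is non-trivial, then some joining of $Z$ and $Z^\theta$ is not disjoint from $K_\theta$.
\end{lemma}

\begin{proof}
Let $R$ be ergodic. To prove that $Z^\theta\perp R$, we may replace $R$ by an ergodic joining of $R$ and $K_\theta$. So assume that there is a factor map $\kappa:R\to K_\theta$.

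Let $(y,r)$ be a joining of $Z^\theta$ and $R$, and put $z=\kappa(r)^{-1}y$. Replacing $(y,r)$ by $(g*y,gr)$ replaces $z$ by $gz$. Hence the law of $(z,r)$ is invariant when $Z$ carries its original action.

We claim that the law $\zeta'$ of $z$ is $\zeta$. The points $z$ and $y$ lie on the same $K$-orbit, so $\int k_*\zeta'\,dm_K(k)=\zeta$. If $\zeta'=\int\zeta'_s\,dP'(s)$ is the ergodic decomposition, then
\[
\zeta=\iint k_*\zeta'_s\,dP'(s)\,dm_K(k)
\]
represents $\zeta$ as an integral of ergodic measures. By the uniqueness of ergodic decomposition, $k_*\zeta'_s$ is $K$-invariant for almost every $(k,s)$. Therefore $\zeta'$ is $K$-invariant, and the claim follows.

Thus $(z,r)$ is a joining of $Z$ and $R$, so $z$ and $r$ are independent. Given $r$, the point $y=\kappa(r)z$ then has law $\zeta$. This proves that $Z^\theta\in Erg^\perp$.

Finally, let $(z,k)$ have law $\zeta\otimes m_K$. Then $(z,kz,k)$ is a joining of $Z$, $Z^\theta$ and $K_\theta$. Suppose that $(z,kz)$ is independent of $k$. For each $f\in L^2(Z)$, the continuous function $k\mapsto\langle f\circ k,f\rangle$ is then constant, hence equal to $\|f\|^2$. So the symmetry is trivial.
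\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
(i)$\Rightarrow$(ii). By Lemma~\ref{l:basic}, we have $\mathcal F(X)\subset\M\subset Erg^\perp$. By Lemma~\ref{l:twist}, a multiplier has no non-trivial compact symmetry.

\medskip
(ii)$\Rightarrow$(iii). Only (B) needs a proof. We use the sampling argument of \cite{Le-Pa-Th}. Fix a joining of $X$ and $W$, with Markov operator $\Phi$, and let $\la_w$ be the law of $x$ given $w$. Let $Z$ be the factor of $W$ generated by the functions $(\Phi f)\circ k$, where $f\in C(X)$ and $k\in K$. It is invariant under $G\times K$, so $K$ is a compact symmetry of $Z$. By continuity in $L^2$, it suffices to use a dense sequence $(k_i)$ in $K$ to generate $Z$.

Given $w$, choose points $x_{i,j}$, $i,j\ge1$, independently, with $x_{i,j}$ of law $\la_{k_iw}$. Each $k_i$ preserves the measure of $W$ and commutes with $G$, so we obtain a joining of $W$ with countably many copies of $X$. By the law of large numbers,
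\[
(\Phi f)(k_iw)=\lim_{n\to\infty}\frac1n\sum_{j\le n}f(x_{i,j})\quad\text{almost surely}.
\]
Hence $Z\in\mathcal F(X)$. By (ii), $(\Phi f)\circ k=\Phi f$ for all $f$ and $k$, which is (B).

\medskip
(iii)$\Rightarrow$(i). Let $Y\in Erg^\perp$ and fix a joining $(x,y)$ of $X$ and $Y$. By Lemma~\ref{l:basic}, we may replace $y$ by $(\bar x,y)$. So we assume that $\bar x$ is a function of $y$.

\smallskip\noindent\textbf{Step 1: compact systems.}
Extend $(x,y)$ to a joining $(x,y,r)$ with some $K_\theta$. The pair $(y,r)$ has the product law. By Corollary~\ref{c:inv}, the right translations of $r$ form a compact symmetry of $W=Y\times K_\theta$. By (B), they preserve the law of $(x,y,r)$, so $r$ is independent of $(x,y)$. Thus the system $(x,y)$ is disjoint from every $K_\theta$, and hence from the Kronecker factor of every ergodic system.

\smallskip\noindent\textbf{Step 2: general ergodic systems.}
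Extend $(x,y)$ to a joining $(x,y,r)$ with an ergodic system $R$. By Step~1, it is enough to prove that
\begin{equation}\label{e:goal}
\E[f(x)h(r)\mid y]=0
\end{equation}
for all bounded $f$ and $h$ with $\E[h\mid\mathcal K]=0$. As in \cite[Section~5]{Le-Pa}, take two copies $(x,r)$ and $(x',r')$ which are conditionally independent given $y$. Since $Y\perp R$, the variables $y,r,r'$ are independent. Moreover, $\bar x=\bar x'$.

Let $t$ be the ergodic component of $(r,r')$ in $R\times R$. It is an invariant random variable, independent of $\bar x$. For bounded $\varphi$, \eqref{e:inv} gives
\[
\E[\varphi(x)\mid t]=\E\Big[\int\varphi\,d\mu_{\bar x}\;\Big|\;t\Big]=\int\varphi\,d\mu,
\]
and the same holds for $x'$. So, given $t$, the pair $(x,x')$ is still a self-joining of $X$ over $Inv(X)$, while $(r,r')$ is ergodic. By (A), the two pairs are conditionally independent given $t$. Therefore
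\[
\big\|\E[f(x)h(r)\mid y]\big\|_2^2
=\E\Big[\E\big[f(x)\overline{f(x')}\mid t\big]\;\E\big[h(r)\overline{h(r')}\mid t\big]\Big].
\]
The last conditional expectation vanishes because $\E[h\mid\mathcal K]=0$. This proves \eqref{e:goal}.
\end{proof}

\section{A finite quotient forces multipliers to be identities}\label{s:finite}

We first show that, whatever the group, a multiplier has no compact part.

\begin{proposition}\label{p:wm}
If $X\in\M$, then almost every ergodic component of $X$ is weakly mixing.
\end{proposition}

\begin{proof}
An ergodic system which is not weakly mixing has a non-constant equivariant map to a finite-dimensional unitary representation $\theta$. By ergodicity, the law of this map is the invariant measure on one orbit of the compact Lie group $K=\overline{\theta(G)}$. So the system has a non-trivial common factor with $K_\theta$, and is not disjoint from it.

For a compact Lie group $K$, consider the triples $(\bar x,\theta,\eta)$ in which $\theta:G\to K$ is a continuous homomorphism with dense image and $\eta$ is a non-product joining of $(X,\mu_{\bar x})$ and $K_\theta$. They form a Borel set, where we use the compact-open topology for $\theta$ and the weak$^*$ topology for $\eta$. There are only countably many compact Lie groups up to isomorphism. So, if the proposition fails, then for some $K$ the projection of this set to $\overline X$ has positive measure. The Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Ke} gives a Borel set $A\subset\overline X$ with $P(A)>0$ and a Borel choice of triples $(\bar x,\theta_{\bar x},\eta_{\bar x})$, $\bar x\in A$.

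Let $W=(A\times K)\sqcup(\overline X\setminus A)$, with the measure $P\otimes m_K$ on the first part and $P$ on the second. Let $G$ act on the first part by $g(\bar x,k)=(\bar x,\theta_{\bar x}(g)k)$, and let $K$ act there by right translations. Both groups act trivially on the second part. Any one of the maps $\theta_{\bar x}$ shows that $K$ is a compactification of $G$, so we have a compact symmetry of $W$.

Join $X$ and $W$ over $\overline X$, using $\eta_{\bar x}$ above each $\bar x\in A$. By (B), this joining equals its average over $K$. Hence $\eta_{\bar x}=\mu_{\bar x}\otimes m_K$ for almost every $\bar x\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Lemma~\ref{l:basic}, $ID\subset\M$. Conversely, let $X\in\M$ and let $\Gamma$ be a non-trivial finite quotient of $G$. Equip $W=X^\Gamma$ with the diagonal action and the measure
\[
\int_{\overline X}\mu_{\bar x}^{\otimes\Gamma}\,dP(\bar x).
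\]
By Proposition~\ref{p:wm}, this formula is the ergodic decomposition. So the action of $\Gamma$ which permutes the coordinates by translation is a compact symmetry of $W$.

Apply (B) to the joining of $X$ and $W$ given by $x=w_e$. It shows that $x=w_\gamma$ almost surely, for every $\gamma\in\Gamma$. Since $|\Gamma|\ge2$, almost every $\mu_{\bar x}\otimes\mu_{\bar x}$ is carried by the diagonal. Thus almost every $\mu_{\bar x}$ is a point mass, and $X$ is an identity.
\end{proof}

\section{A random action with minimal self-joinings}\label{s:msj}

In this section $G=\{g_1,g_2,\ldots\}$ is a countably infinite amenable group, and we prove Theorem~\ref{t:msj}. The action is built from towers, each filled at random with pieces of the towers of the previous stage. In a general amenable group we cannot control how the tiles of two different tilings intersect. For this reason we use many towers of the same shape at each stage. There are enough of them for nearby tiles to come from different towers, and few enough for a union bound over all their levels.

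\subsection{A random tiling}

Let $F\subset G$ be finite and non-empty. Put
\[
N=|F|,\quad D=FF^{-1},\quad V=\{1,\ldots,N^5\}\times F,\quad \widetilde V=\{1,\ldots,N^5\}\times G.
\]
The group acts freely on $\widetilde V$ by $g(j,t)=(j,gt)$. To each $c\in G$ attach a \emph{mark} $(u_c,\ell_c)$, uniformly distributed on $[0,1]\times\{1,\ldots,N^5\}$, all marks being independent. Let $c(g)$ be the element $c\in F^{-1}g$ with the smallest $u_c$, and define
\[
\xi(g)=\big(\ell_{c(g)},\,g\,c(g)^{-1}\big)\in V.
\]
This is a labelled form of Matheron's dead leaves model \cite{Mat}: the point $g$ records the uppermost of the leaves $Fc$ which cover it. We call $\xi$ the \emph{random field of $F$}.

\begin{lemma}\label{l:leaves}
The random field of $F$ has the following properties.
\begin{enumerate}[(a)]
\item Each $\xi(g)$ is uniform on $V$. For each $t\in G$, the field $g\mapsto\xi(gt)$ has the same law as $\xi$.
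\item Each value of $\xi$ is a function of $N$ marks, and each mark enters $N$ values. The value $\xi(g)$ is independent of $(\xi(g'))_{g'\notin Dg}$.
\item $\PP(\xi(g)\ne g\xi(e))\le|gF\triangle F|/N$.
\item For finite $B\subset G$, the map $\xi$ fails to be injective on $B$ with probability at most $|B|^2/N^5$.
\item For $\ep>0$, we have $\PP\big(|\{g:\xi(g)=g\xi(e)\}|<\ep^2N\big)\le2\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definition, since $F^{-1}g$ meets $F^{-1}g'$ only if $g'\in Dg$.

If the smallest $u_c$ on $F^{-1}g\cup F^{-1}$ is attained in the intersection of these sets, then $c(g)=c(e)$, and so $\xi(g)=g\xi(e)$. This gives (c).

If $g\ne g'$ and $\xi(g)=\xi(g')$, then $c(g)\ne c(g')$ while $\ell_{c(g)}=\ell_{c(g')}$. This has probability at most $N^{-5}$, which gives (d).

For (e), let $L_c=\{g:c(g)=c\}$. The set in (e) contains $L_{c(e)}$. Call $c$ \emph{bad} if $u_c\le1/(\ep N)$ and $|L_c|<\ep^2N$. By invariance under right translations,
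\begin{align*}
\PP(c(e)\text{ is bad})&=\sum_c\PP(e\in L_c,\ c\text{ is bad})\\
&=\sum_c\PP(c^{-1}\in L_e,\ e\text{ is bad})\le\ep^2N\cdot\frac1{\ep N}=\ep.
\end{align*}
Also $\PP(u_{c(e)}>1/(\ep N))\le\ep$ by Markov's inequality, since $\E u_{c(e)}=1/(N+1)$.
\end{proof}

\subsection{Construction of the action}

We choose finite sets $F_n,E_n\subset G$ by induction, and write $N_n$, $D_n$, $V_n$, $\widetilde V_n$ for the objects attached to $F_n$. Start with $E_0=\{e\}$ and any non-empty $F_1$. Given $F_n$ and $E_{n-1}$, put
\[
\ep_n=2^{-n}|V_n|^{-n-1},\qquad B_n=E_{n-1}D_n,
\]
and choose $E_n\ni e$ with
\begin{equation}\label{e:E}
|E_n|\ge(n+1)|D_n|\,\ep_n^{-6}.
\end{equation}
Let $S_n=\bigcup_{m\le n}(\{g_m\}\cup B_m\cup E_m)$. Since $G$ is infinite and amenable, we can choose $F_{n+1}$ such that
\begin{equation}\label{e:folner}
\sum_{g\in S_n}\frac{|gF_{n+1}\triangle F_{n+1}|}{N_{n+1}}\le\ep_n,
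\end{equation}
with $N_{n+1}$ so large that
\begin{equation}\label{e:large}
\frac{|E_n|^2+|V_n|}{N_{n+1}}\le\ep_n,\qquad (n+1)N_n\sqrt{\frac{12\log N_{n+1}}{N_{n+1}}}\le\ep_n^3.
\end{equation}
Note that $\ep_{n+1}\le\ep_n/2$ and $D_n\subset B_n\subset S_n$. By \eqref{e:folner}, also $D_n\subset D_{n+1}$.

For each $n$, define a random map $\tau_n:\widetilde V_{n+1}\to V_n$ by letting each $\tau_n(j,\cdot)$ be a copy of the random field of $F_n$. We use independent marks for different pairs $(n,j)$. Let $\omega\in(\Omega,P)$ be the collection of all the marks. Null sets of $\omega$ will be discarded without further mention.

\medskip\noindent\textbf{The measure.}
Let $m_n$ be the uniform measure on $V_n$. The mass which $(\tau_n)_*m_{n+1}$ gives to a point is an average of $N_{n+1}^5$ independent $[0,1]$-valued variables of mean $1/|V_n|$. Hence
\[
\E\|(\tau_n)_*m_{n+1}-m_n\|_1\le|V_n|N_{n+1}^{-5/2}\le\ep_n,
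\]
and these norms are almost surely summable. So the limits
\[
\mu_{\omega,n}=\lim_{q\to\infty}(\tau_n\circ\cdots\circ\tau_q)_*m_{q+1}
\]
exist, and
\begin{equation}\label{e:unif}
\|\mu_{\omega,n}-m_n\|_1\to0.
\end{equation}
They are the marginals of a probability measure $\mu_\omega$ on the set of sequences $x\in\prod_nV_n$ which are \emph{consistent}, meaning that $x_n=\tau_n(x_{n+1})$ for all $n$.

Let $\PP$ now denote the joint law of $(\omega,x)$, where $x$ has law $\mu_\omega$ given $\omega$. The law of $(x_m)_{m>n}$ under $\mu_\omega$ depends only on $(\tau_m)_{m>n}$. Therefore
\begin{equation}\label{e:fresh}
\text{the marks defining $\tau_n$ are independent of $(x_m,\tau_m)_{m>n}$.}
\end{equation}
The same holds for several points sampled independently from $\mu_\omega$. By \eqref{e:fresh} and Lemma~\ref{l:leaves}(a), the map $g\mapsto\tau_n(gx_{n+1})$ is a copy of the random field of $F_n$. Its value at $e$ is $x_n$. So Lemma~\ref{l:leaves}(c) and \eqref{e:folner} give, for $n\ge2$,
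\begin{equation}\label{e:step}
\PP\big(\tau_n(gx_{n+1})\ne gx_n\text{ for some }g\in S_{n-1}\big)\le\ep_{n-1}.
\end{equation}

\noindent\textbf{The action.}
Let $X_\omega$ be the set of consistent $x$ such that, for every $g\in G$, we have $\tau_n(gx_{n+1})=gx_n$ for all large $n$. By \eqref{e:step} and the Borel--Cantelli lemma, $\mu_\omega(X_\omega)=1$ almost surely. For $x\in X_\omega$, let $gx$ be the unique consistent sequence with $(gx)_n=gx_n$ for all large $n$. This is a free action of $G$ on $X_\omega$, and it is Borel in $(\omega,x)$. Observe that $(gx)_{n+1}$ is determined by $(x_m,\tau_m)_{m>n}$.

The action preserves $\mu_\omega$. Indeed, let $f$ depend on finitely many coordinates, with $|f|\le1$. For large $n$ write $f(x)=f_n(x_n)$, and extend $f_n$ by zero to $\widetilde V_n$. Then $f_n(gx_n)\to f(gx)$ for every $x\in X_\omega$, while
\[
\Big|\int f_n(gx_n)\,d\mu_\omega-\int f\,d\mu_\omega\Big|\le2\|\mu_{\omega,n}-m_n\|_1+\frac{|gF_n\triangle F_n|}{N_n}\to0.
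\]
Since $G$ is infinite and acts freely, $\mu_\omega$ has no atoms, and all orbits are null.

Define the \emph{tile} of $x$ at stage $n$ by
\[
T_n(x)=\{g\in G:(gx)_n=gx_n\}.
\]
It contains $e$ and is contained in $D_n$.

\begin{lemma}\label{l:typical}
For every $n\ge1$:
\begin{enumerate}[(a)]
\item $\PP\big(S_n\not\subset T_{n+1}(x)\big)\le2\ep_n$;
\item $\PP\big(g\mapsto(gx)_{n+1}\text{ is not injective on }B_{n+1}\big)\le2\ep_n$;
\item $\PP\big(|T_{n+1}(x)|<\ep_n^2N_{n+1}\big)\le3\ep_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sum \eqref{e:step} over the indices larger than $n$. Now apply (a) with $n+1$ in place of $n$. Outside an event of probability at most $\ep_n$, the map $g\mapsto(gx)_{n+1}$ agrees on $B_{n+1}\supset D_{n+1}$ with $g\mapsto\tau_{n+1}(gx_{n+2})$, a copy of the random field of $F_{n+1}$. Parts (b) and (c) then follow from Lemma~\ref{l:leaves}(d) and (e), because $|B_{n+1}|^2/N_{n+1}^5\le|E_n|^2/N_{n+1}\le\ep_n$.
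\end{proof}

\subsection{An estimate which is uniform over all joinings}

We use the bounded differences inequality of McDiarmid together with the usual maximal inequality for sub-Gaussian variables (see \cite[Sections~2.5 and~6.1]{BLM}). Let $\Psi_1,\ldots,\Psi_M$ be functions of finitely many independent random variables. Suppose that changing the variable of index $\iota$ changes $\Psi_i$ by at most $\gamma_{i,\iota}$, where $\sum_\iota\gamma_{i,\iota}^2\le4\sigma^2$ for each $i$. Then $\E e^{s(\Psi_i-\E\Psi_i)}\le e^{s^2\sigma^2/2}$ for all real $s$, and consequently
\begin{equation}\label{e:conc}
\E\max_i\Psi_i\le\max_i\E\Psi_i+\sigma\sqrt{2\log M}.
\end{equation}

Fix $k\ge0$ and a system $(R,\rho)$. We denote the points of $X_\omega^k\times R$ by $p=(x^1,\ldots,x^k,r)$, and put $\mathbf x_n=(x^1_n,\ldots,x^k_n)$. In $(X^k_\omega\times R)\times X_\omega$ consider the set
\[
A_n=\big\{(p,y):\ y_{n+1}\in D_nx^i_{n+1}\text{ for some }i\le k\big\}.
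\]
The next proposition says that, outside $A_n$, the coordinate $y_n$ is nearly independent of the other variables in every joining.

\begin{proposition}\label{p:key}
Let $h:R\to[-1,1]$ be measurable. For almost every $\omega$ there is a summable sequence $(\beta_n)$ with the following property. For every $n>k$, every joining $\la$ of $(X_\omega^k\times R,\mu_\omega^{\otimes k}\otimes\rho)$ with $X_\omega$, and every $f:V_n^k\times V_n\to[-1,1]$,
\begin{equation}\label{e:key}
\bigg|\int_{A_n^c}h(r)\Big(f(\mathbf x_n,y_n)-\int f(\mathbf x_n,b)\,dm_n(b)\Big)\,d\la\bigg|\le\beta_n.
\end{equation}
\end{proposition}

\begin{proof}
Fix $n>k$, and let $f$ be the indicator of a point $(\mathbf a,b)$. We shall bound the left side of \eqref{e:key} by a measurable function of $\omega$ which does not depend on $\la$ and has expectation at most $(2k+9)\ep_n$. This is enough. Indeed, let $\beta_n$ be the sum of these bounds over the $|V_n|^{k+1}$ points $(\mathbf a,b)$. Then \eqref{e:key} holds for all $f$, and $\E\beta_n\le(2k+9)2^{-n}$.

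For $v\in\widetilde V_{n+1}$, put
\[
\phi(p,v)=h(r)\,\one[\mathbf x_n=\mathbf a]\;\one\Big[v\notin\bigcup_{i\le k}D_nx^i_{n+1}\Big]\Big(\one[\tau_n(v)=b]-\frac1{|V_n|}\Big).
\]
Then $|\phi|\le1$, and the quantity to be estimated is $|\int\phi(p,y_{n+1})\,d\la|$. For $v\in V_{n+1}$, define
\[
\psi(p,v)=\Big|\frac1{|E_n|}\sum_{s\in E_n}\phi(sp,sv)\Big|,\qquad
\Psi_v(p)=\frac1{N_{n+1}}\sum_{g:\,gv\in V_{n+1}}\psi(gp,gv).
\]
The last sum has $N_{n+1}$ terms, all with $g\in D_{n+1}$.

\medskip\noindent\textbf{Step 1: removing the joining.}
Average over $s\in E_n$ and use the invariance of $\la$. This gives
\begin{equation}\label{e:avg}
\Big|\int\phi(p,y_{n+1})\,d\la\Big|\le\int\psi(p,y_{n+1})\,d\la+2\mu_\omega\big(E_n\not\subset T_{n+1}(y)\big).
\end{equation}
Write $T=T_{n+1}$. We have $g\in T(y)$ if and only if $g^{-1}\in T(gy)$, and in this case $T(gy)=T(y)g^{-1}$. So, again by invariance,
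\begin{align*}
\int\psi(p,y_{n+1})\,d\la
&=\sum_{g\in G}\int\frac{\one[g^{-1}\in T(y)]}{|T(y)|}\,\psi(p,y_{n+1})\,d\la\\
&=\int\frac1{|T(y)|}\sum_{g\in T(y)}\psi(gp,gy_{n+1})\,d\la.
\end{align*}
The last integrand is at most $1$. If $|T(y)|\ge\ep_n^2N_{n+1}$, it is also at most $\ep_n^{-2}\Psi_{y_{n+1}}(p)$.

Let $I$ be the event that each of the maps $g\mapsto(gx^i)_{n+1}$, $i\le k$, is injective on $B_{n+1}$. We obtain
\begin{equation}\label{e:nojoin}
\begin{split}
\int\psi(p,y_{n+1})\,d\la\le{}&\mu_\omega\big(|T(y)|<\ep_n^2N_{n+1}\big)+\mu_\omega^{\otimes k}(I^c)\\
&+\ep_n^{-2}\int_I\,\max_{v\in V_{n+1}}\Psi_v\;d(\mu_\omega^{\otimes k}\otimes\rho).
\end{split}
\end{equation}
The right side does not involve $\la$.

From now on $\omega$ is random, and $p$ has law $\mu_\omega^{\otimes k}\otimes\rho$ given $\omega$. Let $\mathcal H$ be the $\sigma$-algebra generated by $r$ and $(\mathbf x_m,\tau_m)_{m>n}$. The event $I$ and all the points $(gx^i)_{n+1}$ are $\mathcal H$-measurable. By \eqref{e:fresh}, the marks defining $\tau_n$ are independent of $\mathcal H$. Given $\mathcal H$, and for $q\in G$, the term $\phi(qp,qv)$ is a function of the values of $\tau_n$ at the $k+1$ points
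\begin{equation}\label{e:points}
qv,\ (qx^1)_{n+1},\ \ldots,\ (qx^k)_{n+1}.
\end{equation}

\noindent\textbf{Step 2: the conditional mean of $\Psi_v$.}
Fix $v$ and $g$, and write $\phi_s=\phi(sgp,sgv)$. Let $s,s'\in E_n$. Suppose that $sgv\notin D_nw$ for each of the points $w$ in \eqref{e:points} with $q=s'g$. We claim that $\E[\phi_s\phi_{s'}\mid\mathcal H]=0$.

If $sgv\in D_n(sgx^i)_{n+1}$ for some $i$, then $\phi_s=0$. Otherwise, by Lemma~\ref{l:leaves}(b) and the symmetry of $D_n$, the value $\tau_n(sgv)$ is independent of the family of all other values of $\tau_n$ appearing in $\phi_s\phi_{s'}$. It enters only through the factor $\one[\tau_n(sgv)=b]-1/|V_n|$, which has mean zero. This proves the claim.

For each $s'$, our supposition excludes at most $(k+1)|D_n|$ values of $s$. By \eqref{e:E},
\[
\E[\psi(gp,gv)^2\mid\mathcal H]\le\frac{(k+1)|D_n|}{|E_n|}\le\ep_n^6.
\]
Hence $\E[\Psi_v\mid\mathcal H]\le\ep_n^3$.

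\medskip\noindent\textbf{Step 3: concentration.}
Condition on $\mathcal H$ and assume that $I$ holds. The function $\Psi_v$ is built from $N_{n+1}|E_n|$ terms $\phi(sgp,sgv)$, with $sg\in B_{n+1}$. Let $n_\iota$ be the number of these terms in which the mark of index $\iota$ enters. Changing this mark changes $\Psi_v$ by at most
\[
\gamma_\iota=\frac{2n_\iota}{N_{n+1}|E_n|}.
\]
Each term involves at most $(k+1)N_n$ marks, so $\sum_\iota\gamma_\iota\le2(k+1)N_n$.

On the other hand, a mark enters $N_n$ values of $\tau_n$, and each of the $k+1$ points in \eqref{e:points} is an injective function of $q\in B_{n+1}$. So the mark enters $\phi(qp,qv)$ for at most $(k+1)N_n$ elements $q\in B_{n+1}$. Each $q$ equals $sg$ for at most $|E_n|$ pairs $(s,g)$. Thus $\gamma_\iota\le2(k+1)N_n/N_{n+1}$, and
\[
\sum_\iota\gamma_\iota^2\le\frac{4(k+1)^2N_n^2}{N_{n+1}}.
\]
Since $|V_{n+1}|=N_{n+1}^6$, it follows from \eqref{e:conc}, Step~2 and \eqref{e:large} that, on $I$,
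\[
\E\Big[\max_v\Psi_v\;\Big|\;\mathcal H\Big]\le\ep_n^3+(k+1)N_n\sqrt{\frac{12\log N_{n+1}}{N_{n+1}}}\le2\ep_n^3.
\]
By this estimate and Lemma~\ref{l:typical}, the bound given by \eqref{e:avg} and \eqref{e:nojoin} has expectation at most $4\ep_n+3\ep_n+2k\ep_n+2\ep_n=(2k+9)\ep_n$.
\end{proof}

\subsection{Self-joinings of the action}

\begin{proof}[Proof of Theorem~\ref{t:msj}]
(a) Fix $\omega$ for which Proposition~\ref{p:key} holds for all $k\ge1$, with $R$ the one-point system and $h=1$. By the Borel--Cantelli lemma, we may also assume that for $\mu_\omega$-almost every $x$, the events in Lemma~\ref{l:typical} occur for only finitely many $n$.

Let $\la$ be a $2$-fold self-joining with $\la(y\in Gx)=0$. We first show that
\begin{equation}\label{e:far}
\la\big(y_{n+1}\in D_nx_{n+1}\big)\to0.
\end{equation}
The set in \eqref{e:far} is $A_n$ for $k=1$. The indicator of $A_{n-1}$ is a function of $(x_n,y_n)$. Taking it as $f$ in \eqref{e:key}, we get
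\[
\la(A_{n-1}\setminus A_n)\le\beta_n+\frac{|D_{n-1}|}{|V_n|}\le\beta_n+\ep_{n-1}.
\]
These bounds are summable. So almost every pair $(x,y)$ which lies in infinitely many $A_n$ lies in all but finitely many.

For almost every such pair and all large $n$, there is $d_n\in D_n$ with
\[
y_{n+1}=d_nx_{n+1}=(d_nx)_{n+1},
\]
where the second equality comes from Lemma~\ref{l:typical}(a). Applying $\tau_n$ gives $(d_nx)_n=y_n=(d_{n-1}x)_n$. Both $d_n$ and $d_{n-1}$ lie in $B_n$, so Lemma~\ref{l:typical}(b) gives $d_n=d_{n-1}$ for large $n$. Hence $y\in Gx$. We conclude that $\la(\limsup A_n)=0$, and \eqref{e:far} follows.

We now prove by induction on $k\ge1$ that a $(k+1)$-fold self-joining $\la$ with coordinates on distinct orbits is the product measure. Its first $k$ coordinates are independent, trivially if $k=1$ and by induction otherwise. So Proposition~\ref{p:key} applies. By \eqref{e:far} for the pairs $(x^i,y)$, we have $\la(A_n)\to0$.

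Let $f$ be a function of $(\mathbf x_m,y_m)$ for some $m$, with $|f|\le1$. By consistency, it is a function of $(\mathbf x_n,y_n)$ for every $n\ge m$. By \eqref{e:key} and \eqref{e:unif},
\[
\Big|\int f\,d\la-\int f\,d\mu_\omega^{\otimes(k+1)}\Big|\le\beta_n+2\la(A_n)+\|\mu_{\omega,n}-m_n\|_1\to0.
\]
Hence $\la=\mu_\omega^{\otimes(k+1)}$.

\medskip
(b) Apply Proposition~\ref{p:key} with $k=0$, so that $A_n$ is empty. Let $h$ run through the indicators of a countable algebra which generates the Borel sets of $R$. For almost every $\omega$, letting $n\to\infty$ as above gives
\[
\int h(r)f(y_m)\,d\la=\int h\,d\rho\int f(y_m)\,d\mu_\omega
\]
for all these $h$, all $m$ and $f$, and all joinings $\la$ of $R$ and $X_\omega$. So $X_\omega\perp R$.
\end{proof}

\section{Multipliers which are not identities}\label{s:nonid}

In \cite[Section~6]{Be-Go-Ru}, families of automorphisms with MSJ are used to produce systems $X$ with $\mathcal F(X)\subset Erg^\perp$. Those systems are not multipliers. We show that, in the absence of finite quotients, the analogous systems are.

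\subsection{Systems whose components have minimal self-joinings}

In Lemma~\ref{l:graph} and Proposition~\ref{p:mult} we assume that one of the following holds:
\begin{itemize}
\item $G$ is countable with no non-trivial finite quotient, and $Q$ is a non-trivial quotient of $G$;
\item $G=Q=\mathbb R$.
\end{itemize}
We regard $Q$-systems as $G$-systems, and denote the centre of $Q$ by $C$. The arguments with relative products below are those of del Junco and Rudolph \cite{Ju-Ru}.

\begin{lemma}\label{l:graph}
Let $(X,\mu)$ be a free $Q$-system with MSJ.
\begin{enumerate}[(a)]
\item An ergodic $2$-fold self-joining of $X$ is either $\mu\otimes\mu$ or is carried by the graph of some $c\in C$.
\item If $X\perp R$, then $X\times X\perp R$.
\item Let $\la,\la'$ be ergodic joinings of $X$ with a $G$-system $W$, with Markov operators $\Phi,\Phi'$. There is a finite measure $\sigma$, carried by $\{c\in C:(c\times Id)_*\la=\la'\}$, such that
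\[
\langle\Phi f,\Phi'f\rangle=\int_C\langle f,f\circ c\rangle\,d\sigma(c)\qquad\text{for all }f\in L^2_0(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In an ergodic self-joining other than $\mu\otimes\mu$, we have almost surely $x'=cx$ for a unique $c=c(x,x')\in Q$. The law of $c$ is invariant under conjugation. If $Q$ is countable, this law is carried by finite conjugacy classes. These are central, since $Q$ has no proper subgroup of finite index. So $c\in C$ in both cases. It is then an invariant function of $(x,x')$, hence constant.

(b) Given a joining of $X\times X$ and $R$, take two copies of $X\times X$ which are conditionally independent given $r$. Since $X\perp R$, the four copies of $X$ are pairwise independent, and so they are independent. Thus $\|\E[f\mid r]\|_2^2=0$ for every $f\in L^2_0(X\times X)$.

(c) Let $(x,x',w)$ be the relatively independent joining of $\la$ and $\la'$ over $W$. Then $\langle\Phi f,\Phi'f\rangle=\E[f(x)\overline{f(x')}]$. Almost every ergodic component of this joining projects to $\la$ on $(x,w)$ and to $\la'$ on $(x',w)$. By (a), in such a component either $x$ and $x'$ are independent, or $x'=cx$ for some $c\in C$. Components of the first kind contribute zero. For those of the second kind, $(c\times Id)_*\la=\la'$. Let $\sigma$ be the distribution of $c$ over them.
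\end{proof}

\begin{proposition}\label{p:mult}
Let $X$ be a free $Q$-system almost all of whose ergodic components have MSJ. Suppose that each ergodic $G$-system is disjoint from almost every component of $X$. Then $X\in\M$.
\end{proposition}

\begin{proof}
We verify conditions (A) and (B) of Theorem~\ref{t:char}.

Let $R$ be ergodic. By Lemma~\ref{l:graph}(a) and (b), for almost every $\bar x$, all ergodic $2$-fold self-joinings of $\mu_{\bar x}$ are disjoint from $R$. By Lemma~\ref{l:fibre}, so are all $2$-fold self-joinings of $\mu_{\bar x}$. A second application of Lemma~\ref{l:fibre} gives (A).

Let $K$ be a compact symmetry of $W$. Recall that $K$ is connected. Let $\la$ be a joining of $X$ and $W$. Almost every ergodic component of $\la$ joins a component of $X$ with a $K$-invariant component of $W$. So, to prove (B), we may assume that $X$ has MSJ and that $\la$ is ergodic. We may also assume that $\la$ is not the product measure.

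Put $\la_k=(Id\times k)_*\la$, and let $\Phi_k$ be its Markov operator. Choose $f\in L^2_0(X)$ with $\Phi_ef\ne0$. The map $k\mapsto\Phi_kf$ is continuous, so $\langle\Phi_ef,\Phi_kf\rangle\ne0$ for $k$ near $e$. For these $k$, Lemma~\ref{l:graph}(c) gives
\begin{equation}\label{e:orbit}
\la_k=(c\times Id)_*\la\quad\text{for some }c\in C.
\end{equation}
The elements $k$ satisfying \eqref{e:orbit} form a subgroup of $K$. It is open, so it is all of $K$.

Let $C_0$ be the set of $c\in C$ for which $(c\times Id)_*\la$ belongs to the compact set $\{\la_k:k\in K\}$. It is a closed subgroup of $C$. We claim that it is countable. Otherwise $C_0=G=\mathbb R$, and all the functions $\Phi_e(f\circ c)$, $c\in\mathbb R$, lie in the compact set $\{\Phi_kf:k\in K\}$. Then $\Phi_e^*\Phi_ef$ is a non-zero element of $L^2_0(X)$ with relatively compact orbit. This contradicts weak mixing.

By \eqref{e:orbit}, the connected metrizable space $\{\la_k:k\in K\}$ is therefore countable. Hence it is a single point, which proves (B).
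\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Take the family given by Theorem~\ref{t:msj}. Let $X$ be the space of pairs $(\omega,x)$ with $x\in X_\omega$, with the action $g(\omega,x)=(\omega,gx)$ and the measure $\int\delta_\omega\otimes\mu_\omega\,dP(\omega)$. This is a free system whose ergodic components are the $X_\omega$. By Proposition~\ref{p:mult} with $Q=G$, it is a multiplier.
\end{proof}

\subsection{Flows}

We use the known fact that there is a flow with minimal self-joinings of all orders which is weakly mixing but not mixing. See del Junco and Park \cite{Ju-Pa}, and see \cite{Son} for further examples and for the passage from order two to all orders.

\begin{corollary}\label{c:flows}
Let $(T_t)$ be such a flow on $(X,\mu)$. Then the flow $(a,x)\mapsto(a,T_{at}x)$ on $([1,2]\times X,Leb\otimes\mu)$ is a multiplier of $Erg^\perp$. In particular, $\M\ne ID$ for $G=\mathbb R$.
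\end{corollary}

\begin{proof}
The ergodic components are the flows $T^a=(T_{at})_{t\in\mathbb R}$. They have MSJ, and are free after removing a null set. By Proposition~\ref{p:mult}, it suffices to show that a given ergodic flow $R$ is disjoint from almost every $T^a$.

Since $T$ is not mixing, its spectrum on $L^2_0(X)$ is not absolutely continuous. So some non-zero $f_0\in L^2_0(X)$ has its spectral measure carried by a Lebesgue null Borel set $\Lambda\subset\mathbb R$. For $T^a$, the spectral measure of $f_0$ is carried by $a\Lambda$. The maximal spectral type $\varsigma$ of $R$ on $L^2_0(R)$ has no atom at $0$. For each $s\ne0$, the set of $a$ with $s\in a\Lambda$ is Lebesgue null. By Fubini's theorem, $\varsigma(a\Lambda)=0$ for almost every $a$.

Fix such an $a$. Let $\la$ be an ergodic joining of $T^a$ and $R$, with Markov operator $\Phi$. Then $\Phi f_0=0$. Suppose that $\la$ is not the product measure. For $c\ne0$ the map $T_{ac}$ is ergodic, so $\la$ is not invariant under $T_{ac}\times Id$. Lemma~\ref{l:graph}(c) with $\la'=\la$ therefore gives $\|\Phi f\|^2=\sigma(\{0\})\|f\|^2$ on $L^2_0(X)$. Taking $f=f_0$, we find $\sigma(\{0\})=0$. So $\Phi$ vanishes on $L^2_0(X)$, a contradiction. Hence $T^a\perp R$.
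\end{proof}

\subsection{Non-amenable groups}

Groups with many simple quotients have multipliers of a more elementary kind.

\begin{proposition}\label{p:normal}
Let $G$ be a finitely generated group with no non-trivial finite quotient and with uncountably many maximal normal subgroups. Then $\M\ne ID$.
\end{proposition}

\begin{proof}
By Malcev's theorem, finitely generated linear groups are residually finite. So all finite-dimensional unitary representations of $G$ are trivial, and hence so are all its compactifications. Thus (B) holds for every system.

The maximal normal subgroups form an uncountable Borel subset of $\{0,1\}^G$. Let $P$ be a non-atomic probability measure on this set. Let $X$ be the system of pairs $(H,x)$, where $H$ has law $P$ and $x$ is a point of the Bernoulli shift $\{0,1\}^{G/H}$ with uniform marginals. It is not an identity.

To check (A), let $R$ be ergodic, and let $\pi_H$ be the projection of $L^2_0(R)$ onto the $H$-invariant vectors. By normality, these projections commute. If $H\ne H'$, then $HH'=G$, so $\pi_H\pi_{H'}=0$. By separability, $\pi_H=0$ for all but countably many $H$. Such an $H$ acts ergodically on $R$, so $R$ is disjoint from every system on which $H$ acts trivially. In a self-joining over $Inv(X)$, both coordinates have the same $H$. Now (A) follows from Lemma~\ref{l:fibre}.
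\end{proof}

\begin{corollary}\label{c:wide}
Let $G$ be a countable group with a non-trivial amenable quotient, or a finitely generated acylindrically hyperbolic group. Then $\M=ID$ if and only if $G$ has a proper subgroup of finite index.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}(a), we may assume that $G$ has no non-trivial finite quotient, and we must find a multiplier which is not an identity.

Suppose that $Q=G/H$ is non-trivial and amenable. Then $Q$ is infinite, and we take the family $(X_\omega)$ of Theorem~\ref{t:msj} for $Q$. If $R$ is a $G$-system, its $H$-invariant sets define a $Q$-system $R^H$. Every Markov operator of a joining of $X_\omega$ and $R$ takes values in $L^2(R^H)$. So $X_\omega\perp R$ whenever $X_\omega\perp R^H$, which holds almost surely. Proposition~\ref{p:mult} now applies.

Suppose next that $G$ is finitely generated and acylindrically hyperbolic. Let $S$ be an infinite finitely generated simple group. The free product $S*S$ is acylindrically hyperbolic. By a theorem of Hull \cite{Hu}, any two finitely generated acylindrically hyperbolic groups have a common infinite quotient. So $G$ and $S*S$ have a common simple quotient. One of the two free factors maps non-trivially into it, so it contains a copy of $S$.

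There are uncountably many pairwise non-isomorphic groups $S$ as above \cite{Ca}, and a countable group has only countably many finitely generated subgroups. Hence $G$ has uncountably many maximal normal subgroups, and Proposition~\ref{p:normal} applies.
\end{proof}

\section{A remark on the remaining groups}\label{s:remark}

Theorem~\ref{t:main}(b) does not extend to all non-compact locally compact amenable groups.

\begin{example}
The group $G=\mathbb R^2\rtimes SO(2)$ is amenable and connected, yet $\M=ID$. Indeed, let $X$ be a multiplier and let $v\in\mathbb R^2$. Choose $x\in X$ and $k\in SO(2)$ independently, with $k$ uniform. Then $(x,(kv)x,k)$ is a joining of two copies of $X$ with the ergodic system $SO(2)$. Since $X$ is a multiplier, the law of $(x,(kv)x)$ does not depend on $k$. So $v$ and $-v$ act in the same way, and $2v$ acts trivially. Thus $G$ acts on $X$ through $SO(2)$. By Proposition~\ref{p:wm}, $X$ is an identity.
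\end{example}

For countable groups we know of no such example, and one question is left open: is $\M\ne ID$ for every countably infinite group without proper subgroups of finite index? A positive answer would give $Erg^\perp\neq ID$ for all these groups, and so would settle the question of Glasner and Weiss \cite{Gl-We} for them. By Theorem~\ref{t:char} and the first paragraph of the proof of Proposition~\ref{p:normal}, for finitely generated groups it amounts to finding one system, other than an identity, whose $2$-fold self-joinings all lie in $Erg^\perp$.

\end{document}
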